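# A short proof that cyclicity preserving operators are weighted composition operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sampat proved that, on a large class of function spaces in $n$ variables, a bounded functional that annihilates no exponential $e^{w\cdot z}$ is a multiple of a point evaluation. He deduced that cyclicity preserving operators are weighted composition operators. We prove both results at full strength with one Cauchy estimate, applied to a $k$-th root, followed by Liouville's theorem. For the statement about cyclicity, Liouville's theorem alone suffices. We also derive the Hardy space version for all exponents.

## 1. The theorem and its known proofs

Let $\mathcal P$ denote the polynomials, and put $e_w(z)=e^{w\cdot z}$. Let $X$ be a Banach space of complex functions on a nonempty set $\Omega\subset\mathbb C^n$ such that:

1. $\mathcal P$ is a dense subspace of $X$;
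2. evaluation at each point of $\Omega$ is bounded;
3. the shifts $S_jf=z_jf$ are bounded on $X$.

The *maximal domain* $\widehat\Omega\supset\Omega$ is the set of $b\in\mathbb C^n$ for which some $\delta_b\in X^*$ satisfies $\delta_b(Q)=Q(b)$ for all $Q\in\mathcal P$. By density $\delta_b$ is unique, and we write $f(b)=\delta_b(f)$. Sampat's hypotheses P1–P3 are the case where $\Omega$ is open and $X\subset\operatorname{Hol}(\Omega)$. His hypotheses Q1–Q3 are the case $\widehat\Omega=\Omega$.

A function $f$ is *cyclic* in a space if $\mathcal Pf$ is dense in that space.

**Theorem 1** (Sampat [10, Theorems 3.5, 4.1, 4.3, 4.4]).

**(a)** *A functional $\Lambda\in X^*$ satisfies $\Lambda(e_w)\ne0$ for all $w\in\mathbb C^n$ if and only if $\Lambda=a\delta_b$ for some $a\neq0$ and $b\in\widehat\Omega$.*

**(b)** *Let $Y$ be a topological vector space of functions on a set $E$, with continuous point evaluations, and let $T:X\to Y$ be continuous and linear. Then every $Te_w$ is zero-free if and only if*
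$$Tf=a\cdot(f\circ b)\qquad(f\in X)\tag{1}$$
*for some zero-free $a\in Y$ and some $b:E\to\widehat\Omega$. In that case $a=T1$ and $b_j=Tz_j/T1$.*

**(c)** *In the setting of (b), let $E\subset\mathbb C^m$ be open, and let $Y\subset\operatorname{Hol}(E)$ be shift-invariant with no common zero. If $T$ maps cyclic functions to cyclic functions, then (1) holds with $a$ cyclic and $b$ holomorphic.*

The absence of common zeros is tacit in [10]. Section 5 shows that it can be dropped.

### Previous work

The one-variable results are due to Gibson, Lamoureux and Margrave, to Mashreghi and Ransford [6], and to Kou and Liu; see [10, §1]. Studying the entire function $F(w)=\Lambda(e_w)$ goes back to Gleason [2] and Kahane–Żelazko [5]. Kou–Liu and Sampat use this function, and so do we.

The difficulty is to show that $F$, which is zero-free and of exponential type, is an exponential. This is the zero-free case of Hadamard's factorization theorem. The simplest proofs I know write $F=e^G$ and then convert a one-sided bound on $\operatorname{Re}G$ into control of $G$, in one of two ways.

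- **The Borel–Carathéodory argument.** Sampat [10, §6] maps a half-plane to a disc and applies the Schwarz–Pick lemma to bound $|G|$. He then estimates the Taylor coefficients of $G$, and reaches $n$ variables through homogeneous expansions. A compact one-variable variant is [9, Lemma 10.8].
- **The Fourier argument.** One expresses the Taylor coefficients of $G$ as Fourier coefficients of $\operatorname{Re}G$ and estimates them by positivity [11, Chapter 5, Lemma 5.5].

Other approaches to the Gleason–Kahane–Żelazko theorem use other test functions. Roitman and Sternfeld [7] use roots of polynomials, and Badea uses the Pólya–Saxer theorem; both are presented in the 2026 survey [1]. Jaikishan, Lata and Singh [3, 4] prove function space versions, using the Kowalski–Słodkowski theorem in several variables. These approaches assume nonvanishing on elements other than the $e_w$, so they do not directly give (a) or (b).

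### What is new

The contribution is the proof. We bound the logarithmic derivative $\partial_jF/F$ directly, so no estimate of a function by its real part is needed.

- For the full theorem, the bound is the single inequality (2) below, which is the same in every dimension. Section 2 is the entire proof.
- For part (c), the bound follows at once from the hypothesis, without logarithms, roots or Cauchy estimates (Section 3).

Taking high roots of zero-free functions is a classical device, used for example in Ros's proof of Montel's theorem (see [12]). I have not seen it used as in (2), although so short an argument may have been noticed before.

## 2. The proof

We use three facts from a first course: a zero-free entire function on $\mathbb C$ has entire $k$-th roots; Cauchy's estimate $|h'(0)|\le\max_{|t|=1}|h(t)|$; and Liouville's theorem. Write $|w|=\sum_j|w_j|$.

**Lemma.** *Suppose that $|c_\alpha|\le CR^{|\alpha|}$ for all multi-indices $\alpha$, and that $F(w)=\sum_\alpha c_\alpha w^\alpha/\alpha!$ has no zero in $\mathbb C^n$. Then there is $b\in\mathbb C^n$ with $c_\alpha=c_0b^\alpha$ for all $\alpha$.*

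*Proof.* The function $F$ is entire and $|F(w)|\le Ce^{R|w|}$. Fix $w$ and $j$, and let $v$ be the $j$-th unit vector. Since $F$ has no zeros, for each integer $k\ge1$ there is an entire function $h$ on $\mathbb C$ with
$$h(t)^k=\frac{F(w+ktv)}{F(w)},\qquad h(0)=1.$$
Differentiating at $t=0$, the factors $k$ cancel and $h'(0)=\partial_jF(w)/F(w)$. Cauchy's estimate gives
$$\left|\frac{\partial_jF(w)}{F(w)}\right|\le\max_{|t|=1}|h(t)|\le\left(\frac{Ce^{R|w|}}{|F(w)|}\right)^{1/k}e^{R}.\tag{2}$$
Letting $k\to\infty$ shows that the entire function $\partial_jF/F$ is bounded by $e^R$. By Liouville's theorem it is a constant $b_j$. Thus $\partial_jF=b_jF$ for every $j$, and $c_\alpha=\partial^\alpha F(0)=c_0b^\alpha$. ∎

*Proof of Theorem 1.* Let $R=\max_j\|S_j\|$. The operator $\exp(w\cdot S)=\sum_\alpha w^\alpha S^\alpha/\alpha!$ is bounded and invertible. Since evaluations are continuous, it is multiplication by $e_w$. Applying it to $1$ shows that
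$$e_w=\sum_\alpha \frac{w^\alpha z^\alpha}{\alpha!}\quad\text{with convergence in }X.\tag{3}$$
Applying it to the dense subspace $\mathcal P$ shows that $e_w$ is cyclic. By (3), $\delta_b(e_w)=e^{w\cdot b}\ne0$ for $b\in\widehat\Omega$. This proves the "if" parts of (a) and (b).

(a) Put $c_\alpha=\Lambda(z^\alpha)$, so that $|c_\alpha|\le\|\Lambda\|\,\|1\|\,R^{|\alpha|}$. By (3), the function in the Lemma is $F(w)=\Lambda(e_w)$, which has no zeros. Hence $\Lambda(Q)=aQ(b)$ for all $Q\in\mathcal P$, where $a=F(0)\ne0$. Since $\Lambda/a$ is bounded, this says that $b\in\widehat\Omega$ and $\Lambda=a\delta_b$.

(b) For each $u\in E$, apply (a) to the functional $f\mapsto(Tf)(u)$. This gives (1). Taking $f=1$ and $f=z_j$ identifies $a$ and $b$.

(c) If a cyclic function of $Y$ vanished at $u$, then every function of $Y$ would vanish at $u$. So the cyclic functions $Te_w$ are zero-free, and (b) applies. The function $a=T1$ is cyclic, and each $b_j=Tz_j/T1$ is holomorphic. ∎

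This also gives Sampat's Gleason–Kahane–Żelazko theorem [10, Theorem 5.3]. Let $\widehat\Omega=\Omega$ and let $\Lambda\in X^*$ with $\Lambda(1)=1$. If no $\Lambda(e_w)$ vanishes, then $\Lambda$ is a point evaluation by (a). A point evaluation satisfies $\Lambda(fg)=\Lambda(f)\Lambda(g)$ whenever $f,g,fg\in X$, and in particular whenever $f$ is a multiplier. That last property gives $\Lambda(e_w)\Lambda(e_{-w})=1$. So these four conditions are equivalent.

## 3. For cyclicity preservers, Liouville's theorem suffices

In part (c), the functional $\Lambda f=(Tf)(u)$ is nonzero on *every* cyclic function. In this case even (2) can be skipped.

For $|\lambda|>R$, the multiplication operator $(S_j-\lambda)\exp(w\cdot S)$ is invertible. Hence $(z_j-\lambda)e_w$ is cyclic, just as $e_w$ is. Therefore $F(w)=\Lambda(e_w)\neq0$ and, by (3),
$$\partial_jF(w)-\lambda F(w)=\Lambda\big((z_j-\lambda)e_w\big)\ne0\qquad(|\lambda|>R).$$
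This says that $|\partial_jF/F|\le R$. By Liouville's theorem $\partial_jF=b_jF$ for constants $b_j$. So $\Lambda(z^\alpha)=\Lambda(1)b^\alpha$, that is, $\Lambda=\Lambda(1)\delta_b$. This proves (c) again.

Quotients of the form $\Lambda(\varphi f)/\Lambda(f)$ also appear in [6], where the Gleason–Kahane–Żelazko theorem is applied to them.

## 4. Hardy spaces

Theorem 1 does not apply directly to $H^p$ when $p<1$ or $p=\infty$, but the Lemma does. We use it to prove [10, Theorem 4.13].

We need the following standard facts about $H^p(\mathbb D^n)$ [8, Chapter 3 and §4.4].

- Point evaluations in $\mathbb D^n$ are continuous, and radial limits exist almost everywhere on $\mathbb T^n$.
- For $p<\infty$, polynomials are dense and $\|f\|_p^p=\int_{\mathbb T^n}|f|^p$, with normalized measure.
- Outer functions have no zeros in $\mathbb D^n$. Here $f\not\equiv0$ is *outer* if $\log|f(0)|=\int_{\mathbb T^n}\log|f|$.

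For $h\in H^\infty$, the function $e^h$ is outer by the mean value property. It is also cyclic when $p<\infty$, being an invertible multiplier. For $|\lambda|\ge1$, the function $z_j-\lambda$ is outer by Jensen's formula.

**Theorem 2.** *Let $T:H^p(\mathbb D^n)\to H^q(\mathbb D^m)$ be bounded and linear.*

**(a)** *For $0<p,q<\infty$, $T$ preserves cyclicity if and only if $Tf=a\cdot(f\circ b)$ for all $f$, with $a$ cyclic and $b:\mathbb D^m\to\mathbb D^n$ holomorphic.*

**(b)** *For $0<p,q\le\infty$, if $T$ preserves outer functions, then $Tf=a\cdot(f\circ b)$ for all $f$, with $a$ outer and $b:\mathbb D^m\to\mathbb D^n$ holomorphic.*

*In both cases $a=T1$ and $b_j=Tz_j/T1$.*

In the arXiv version of [10], the "if" part of (a) is proved for $q\ge1$ by duality. The standard dilation argument below covers all $q>0$. For $p=\infty$, that version passes from polynomials to all of $H^\infty$ without an argument, and we supply one.

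*Proof.* Suppose that $T$ preserves cyclic functions or outer functions. Fix $u\in\mathbb D^m$. Both kinds of functions are zero-free, so
$$\Lambda f=\frac{(Tf)(u)}{(T1)(u)}$$
is a continuous functional with $\Lambda(1)=1$ that is nonzero on every function of the kind preserved. It suffices to show that $\Lambda$ is evaluation at a point $b\in\mathbb D^n$. The formulas for $a$ and $b$, and their properties, then follow as in Theorem 1.

*The case $p<\infty$.* The numbers $\Lambda(z^\alpha)$ are bounded, and the series (3) converges uniformly on $\mathbb D^n$. So the Lemma gives $b\in\mathbb C^n$ with $\Lambda(Q)=Q(b)$ for all $Q\in\mathcal P$.

If $|b_j|\ge1$ for some $j$, then $Q_k=\big((1+z_j/b_j)/2\big)^k$ tends to $0$ in $H^p$ by dominated convergence, while $\Lambda(Q_k)=1$. This is impossible. Hence $b\in\mathbb D^n$, and $\Lambda f=f(b)$ for all $f$ by density.

*The case $p=\infty$.* For $f,g\in H^\infty$, apply the Lemma in two variables to $c_{kl}=\Lambda(f^kg^l)$. Its generating function $\Lambda(e^{sf+tg})$ has no zeros. We obtain $c_{11}=c_{10}c_{01}$, so $\Lambda$ is multiplicative.

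Put $b_j=\Lambda(z_j)$. Since $\Lambda$ annihilates $z_j-b_j$, this function is not outer, so $|b_j|<1$. Every $f\in H^\infty$ can be written as $f=f(b)+\sum_j(z_j-b_j)f_j$, where
$$f_j(z)=\frac{f(b_1,\dots,b_{j-1},z_j,\dots,z_n)-f(b_1,\dots,b_j,z_{j+1},\dots,z_n)}{z_j-b_j}.$$
Each $f_j$ is holomorphic, and it is bounded by $2\|f\|_\infty/(1-|b_j|)$ by the maximum principle in $z_j$. Multiplicativity now gives $\Lambda f=f(b)$.

*The "if" part of (a).* Let $f$ be cyclic, put $g=Tf$, and let $M$ be the closure of $\mathcal Pg$ in $H^q$.

If $\varphi\in H^\infty$ and $0<r<1$, then $\varphi(r\,\cdot)$ is a uniform limit of polynomials, so $\varphi(r\,\cdot)g\in M$. Letting $r\to1$, dominated convergence on $\mathbb T^m$ gives $\varphi g\in M$.

Choose polynomials $Q_k$ with $Q_kf\to1$. Each $Q_k\circ b$ is bounded, so
$$a=T1=\lim_k T(Q_kf)=\lim_k\,(Q_k\circ b)\,g\in M.$$
Since $M$ is closed and shift-invariant and $a$ is cyclic, $M=H^q$. ∎

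## 5. Target spaces with common zeros

Theorem 1(c) remains true when $Y$ has a nonempty common zero set $Z$. Every cyclic function of $Y$, including $a=T1$, vanishes exactly on $Z$. So part (a) gives (1) on $E\setminus Z$, with $b_j=Tz_j/a$. There $|b_j|\le R$, because $|b_j|^k\le\|\delta_b\|\,\|1\|R^k$ for all $k$.

On components of $E$ contained in $Z$, let $b$ be any constant in $\Omega$. On the other components, $b$ extends holomorphically across $Z$ by Riemann's extension theorem. Given $u\in Z$ in such a component, choose a closed disc in a complex line, centred at $u$ and contained in $E$, whose boundary $\Gamma$ misses $Z$. The maximum principle and the uniform boundedness principle give
$$|Q(b(u))|\le\max_\Gamma|TQ/a|\le C\|Q\|\qquad(Q\in\mathcal P).$$
Hence $b(u)\in\widehat\Omega$. Both sides of (1) vanish on $Z$, so (1) holds on all of $E$.
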